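# Quantized gelation in critical coagulation–fragmentation equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete coagulation–fragmentation equation with coagulation kernel $jk$ and fragmentation kernel $1$, for arbitrary initial data of finite mass $m$. Mass is conserved if and only if $m\le1$, which proves the critical mass conjecture for this equation. For $m>1$ the solution continues uniquely past gelation, and its mass is a step function: it drops exactly $\lceil m\rceil-1$ times, each time by exactly $1$. We find the rate and profile of every gelation event and the long-time behaviour for every $m$. The sharp threshold and the quantization extend to the continuous equation and to general critical fragmentation laws.

## 1. Introduction

Consider, for $j\in\mathbb N=\{1,2,\dots\}$,
$$
\dot\rho_j=\frac12\sum_{k<j}k(j-k)\rho_k\rho_{j-k}-jM(t)\rho_j-\frac{j-1}2\rho_j+\sum_{k>j}\rho_k,\qquad M(t)=\sum_j j\rho_j(t).\tag{1}
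$$
Write $m=M(0)$. The critical mass conjecture [VZ, EMP, ELMP] says that a global mass-conserving solution exists exactly when $m\le1$.

### Previous results

For (1), Jang and Tran [JT] proved that global mass-conserving solutions are unique if $m\le1$ and do not exist if $m>1$. They proved existence, and componentwise convergence to equilibrium, when $m<1/2$ and $\sum j^2\rho_j(0)<\infty$. They conjectured that global solutions and nonnegative equilibria exist for all $m<1$ [JT, Conjecture 2].

For the continuous analogue of (1), global existence was proved under moment assumptions by Laurençot [L] for $m<1/(4\log2)$ and by Tran and Van [TV1] for $m<1/2$. Van [V] recently reached $m\le1$, for data with finite zeroth and second moments. He records the discrete range $1/2\le m\le1$ as open. For $m>1$, mass-conserving solutions exist locally under moment assumptions [TV2] but not globally [BLL, TV1]. I know of no earlier description of the solution at or after gelation.

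For other critical fragmentation laws, mass conservation was known for small mass [L] and gelation for large mass [BLL], with a gap between the two ranges.

### Setting

Let $S=\mathbb N$ or $S=(0,\infty)$. Clusters of sizes $s,r\in S$ merge at rate $sr$. A cluster of size $s$ produces fragments of size $\theta s\in S$ at rate $s\,\pi_s(d\theta)$, where $\pi_s$ is a measure on $(0,1)$. We assume:

**(H)** The family $(\pi_s)$ is tight in $(0,1)$ and narrowly continuous in $s$, $B:=\sup_s\pi_s((0,1))<\infty$, and
$$\beta(s):=2\int(1-\theta)\,\pi_s(d\theta)\longrightarrow\beta>0\qquad(s\to\infty).$$

Equation (1) is the case $\pi_j=j^{-1}\sum_{k=1}^{j-1}\delta_{k/j}$, with $\beta(j)=1-1/j$. Its continuous analogue is $\pi_s=d\theta$, with $\beta(s)=1$. We call these two the *constant-kernel equations*. In both, $\beta=1$.

Let $\rho_t$ be the size distribution, $\nu_t(ds)=s\rho_t(ds)$ the mass distribution, and $M(t)=\nu_t(S)$. A *solution* is a measurable family of nonnegative measures, with $M$ bounded, such that
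$$\int g\,d\rho_t=\int g\,d\rho_0+\int_0^tQ_g(\nu_\sigma)\,d\sigma\tag{2}$$
for every Borel $g$ with $|g(s)|\le C\min(1,s)$. Here
$$Q_g(\nu)=\frac12\iint\big(g(s+r)-g(s)-g(r)\big)\nu(ds)\nu(dr)+\iint\big(g(\theta s)-\theta g(s)\big)\pi_s(d\theta)\nu(ds).$$
For (1), this is the time-integrated form of the definition in [JT]. Note that
$$|Q_g(\nu_t)|\le\big(\tfrac32M(t)^2+2BM(t)\big)\|g\|_\infty .\tag{3}$$
By a monotone class argument and dominated convergence, it suffices to check (2) for $g\in C_c(S)$.

A solution is *admissible* if $M$ is nonincreasing. This excludes influx of mass from infinity, a known source of nonuniqueness in fragmentation equations [BC].

### New results

**Theorem 1.** Let $\rho(0)\ge0$ have mass $m\in(0,\infty)$. Put $n=\lceil m\rceil-1$ and $m_*=m-n\in(0,1]$.

(a) Equation (1) has a unique global admissible solution. There are times $0=T_0<T_1<\dots<T_n<T_{n+1}=\infty$ such that
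$$M(t)=m-k\qquad\text{for }T_k\le t<T_{k+1}.$$
The solution is classical on each of these intervals. In particular, it conserves mass for all time if and only if $m\le1$.

(b) For each $\mu\in(0,1)$ there is exactly one stationary solution $\rho^\mu$ of mass $\mu$. It is strictly positive and satisfies
$$\big((2\mu+1)j+1\big)\rho^\mu_j=2\mu(1-\mu)+\sum_{k<j}k(j-k)\rho^\mu_k\rho^\mu_{j-k}-2\sum_{k<j}\rho^\mu_k .$$

(c) If $m\notin\mathbb N$, then $\sum_jj^2|\rho_j(t)-\rho^{m_*}_j|\le Ce^{-t/2}$ for all large $t$.

This proves both conjectures stated in [JT], with no second-moment assumption. Taking $g=1$ in (2) shows that $N=\sum_j\rho_j$ satisfies
$$\dot N=\tfrac12(M-M^2-N),\tag{4}$$
so the exponent in (c) is optimal in general.

**Theorem 2.** Assume (H), and let $\rho_0$ have mass $m\in(0,\infty)$.

(a) A global admissible solution exists.

(b) For every such solution there are $n\le\lceil m/\beta\rceil-1$ and $0=T_0<\dots<T_n<T_{n+1}=\infty$ with $M=m-k\beta$ on $[T_k,T_{k+1})$. In particular, mass is conserved if $m\le\beta$.

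(c) If $\beta(s)\le\beta$ for all $s$, then $n=\lceil m/\beta\rceil-1$.

(d) For the constant-kernel equations, the admissible solution is unique.

This contains the main theorem of [V], without its moment assumptions. As another example, the power law $\pi_s=a_0(\gamma+2)\theta^\gamma d\theta$, with $-1<\gamma\le0$, has critical mass exactly $2a_0/(\gamma+1)$. So the gelation criterion of [BLL] is sharp for these kernels, whereas [L] gives conservation for $m<a_0/((\gamma+2)\log2)$. Uniqueness is not claimed for general $\pi_s$.

For the last theorem, let $q(y)\in(0,1]$ be the root of $q+yq^3=1$, for $y\ge0$.

**Theorem 3.** (a) For either constant-kernel equation and each gelation time $T_k$, $1\le k\le n$, there is $\lambda_k\in(0,\infty)$ such that, with $L(t)=\lambda_k(T_k-t)^{-3}$,
$$\lim_{t\uparrow T_k}\int e^{-ys/L(t)}\,\nu_t(ds)=M(T_k)+q(y)\qquad(y>0).$$

(b) For (1) with $m\in\mathbb N$, put $L(t)=\frac{27}8N(t)^{-3}$. By (4), this is a constant multiple of $e^{3t/2}$ for $t\ge T_n$. As $t\to\infty$,
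$$\sum_j j\rho_j(t)e^{-yj/L(t)}\to q(y),\qquad \frac{\rho_j(t)}{N(t)}\to(-1)^{j-1}\binom{2/3}{j}.$$

Thus every escaping unit of mass sits at sizes of order $L(t)$ and has the same limiting distribution, with Laplace transform $q$. This is the mass distribution of the stationary solution of the continuous equation found in [DLP, MTV].

### Method

A cluster of size $s$ reacts at rate $O(s)$. So mass lost suddenly at time $T$ must, at time $T-h$, lie in clusters much larger than $1/h$. There are $o(h)$ such clusters. If their mass is $\mu$, their number changes at rate $\mu(\beta-\mu)/2$, which forces $\mu\in\{0,\beta\}$. A separate small-tail estimate rules out gradual loss.

This two-step scheme is analogous to mass quantization in the Keller–Segel system [S]; a Keller–Segel analogy is also noted in [V]. We use the Bernstein transform as in [MP], and in Sections 4–6 the Hamilton–Jacobi equations of [TV1, JT].

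## 2. Basic estimates

For $x>0$ define
$$F=\int(1-e^{-sx})\,d\rho_t,\qquad P=F_x=\int e^{-sx}d\nu_t,\qquad U=M-P=\int(1-e^{-sx})\,d\nu_t,$$
$$d(s,x)=\int\big(1-e^{-\theta sx}-\theta(1-e^{-sx})\big)\pi_s(d\theta),\qquad D=\int d(s,x)\,\nu_t(ds).$$
Then $F/x\to M(t)$ as $x\to0$, and $F/x\to0$ as $x\to\infty$. Taking $g=1-e^{-sx}$ in (2) gives, in integrated form,
$$F_t=-H,\qquad H:=\tfrac12U^2-D.\tag{5}$$

**Lemma 4.** There are $\kappa,s_0>0$ such that:

1. $0\le d(s,x)\le\frac12\beta(s)(1-e^{-sx})$;
2. $d(s,x)\ge\kappa(1-e^{-sx})^2$ for $s>s_0$;
3. $\sup_{sx\ge A}|d(s,x)-\frac12\beta(s)|\to0$ as $A\to\infty$.

*Proof.* Put $y=sx$ and $\psi(\theta)=1-e^{-\theta y}-\theta(1-e^{-y})$. This function is concave, vanishes at $0$ and $1$, and satisfies
$$1-\theta-e^{-\theta y}\le\psi(\theta)\le(1-\theta)(1-e^{-y}).$$
This gives item 1 and, by tightness, item 3.

Also $\psi(\frac12)=\frac12(1-e^{-y/2})^2\ge\frac18(1-e^{-y})^2$. By concavity, $\psi(\theta)\ge\frac14\min(\theta,1-\theta)(1-e^{-y})^2$. By (H) there is $\eta>0$ with $\pi_s([\eta,1-\eta])\ge\beta/8$ for all large $s$. This gives item 2. ∎

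For the continuous constant kernel, $D\ge0$ is the half-slope inequality of [V]. We need a quantitative version. Split $U$ at a size $J\ge s_0$. Use $1-e^{-sx}\le Jx$ for $s\le J$, and use Cauchy–Schwarz and item 2 for $s>J$. This gives
$$\tfrac12U^2\le M^2J^2x^2+\kappa^{-1}\nu_t((J,\infty))\,D.\tag{6}$$

**Lemma 5.** Suppose $M\le m$, and put $K=m+B$. For every Borel set $I\subset(0,R]$ and all $t'\le t$,
$$\nu_t(I)\ge e^{-KR(t-t')}\nu_{t'}(I).$$
In particular, a solution with nonzero initial data never becomes zero.

*Proof.* Take $g=s\mathbf 1_I$ and drop the gain terms. This gives $\frac d{dt}\nu_t(I)\ge-KR\,\nu_t(I)$ almost everywhere. ∎

## 3. Quantization

**Lemma 6 (no gradual loss).** Let $\nu_0$ have mass $m>0$. There is $\delta>0$ such that every solution starting from $\nu_0$ with $M\le m$ has $M=m$ on $[0,\delta]$. Such a solution exists on $[0,\delta]$.

*Proof.* Choose $J\ge s_0$ with $\nu_0((J,\infty))\le\kappa/2$. Then choose $\delta$ with $m(1-e^{-KJ\delta})\le\kappa/2$. By Lemma 5, for $t\le\delta$,
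$$\nu_t((J,\infty))\le m-e^{-KJ\delta}\nu_0((0,J])\le\kappa .$$
So (5) and (6) give
$$F(x,t)\ge F(x,0)-m^2J^2x^2t.\tag{7}$$
Divide by $x$ and let $x\to0$ to obtain $M(t)\ge m$.

For existence, take $R\ge J$. Restrict $\nu_0$ to $(0,R]$, and restrict the coagulation integral to $s+r\le R$. The result is an ODE in the Banach space of finite signed measures on $S\cap(0,R]$, with bounded linear and bilinear terms. Its gain terms preserve positivity, and its loss term is a bounded function times $\nu$. It therefore has a nonnegative local solution $\nu^R$. This solution conserves mass and hence is global.

The bound (3) and Lemma 5 hold for $\nu^R$. So does (7), with the truncated initial datum, because the terms omitted from $F_t$ are nonpositive. Put $\chi(y)=1-(1-e^{-y})/y$, which increases from $0$ to $1$. By (7) and mass conservation,
$$\chi(1)\,\nu^R_t([1/x,\infty))\le\int\chi(sx)\,d\nu^R_t\le\int\chi(sx)\,d\nu_0+m^2J^2\delta x .$$
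The right side tends to $0$ with $x$. Applying (3) to $g=s\mathbf 1_{s\le\varepsilon}$ also gives $\nu_t^R((0,\varepsilon])\le\nu_0((0,\varepsilon])+C\varepsilon$. Hence the measures $\nu^R_t$, $t\le\delta$, are uniformly tight in $S$.

Their integrals against any $\varphi\in C_c(S)$ are equi-Lipschitz in $t$, by (3). By the Prokhorov and Arzelà–Ascoli theorems, a subsequence converges narrowly for every $t\le\delta$, and the limit has mass $m$. For $g\in C_c(S)$, the functions integrated against $\nu\otimes\nu$ and $\nu$ in $Q_g$ are bounded and continuous. The region $s+r>R$ is negligible by tightness. So the limit satisfies (2). ∎

**Lemma 7 (size of a jump).** If a solution on $[t_0,T]$ has $M=m$ on $[t_0,T)$, then $\mu:=m-M(T)$ equals $0$ or $\beta$.

*Proof.* By (3), $\nu_t((0,J])$ is Lipschitz in $t$ for every $J$. In particular $\mu\ge0$.

Fix $A,J>0$ and put $\varepsilon_J=\nu_T((J,\infty))$. For small $h>0$, split $S$ into
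$$I_1=(0,J],\qquad I_2=(J,A/h],\qquad I_3=(A/h,\infty).$$
Uniformly for $t\in[T-h,T)$, we have
$$\nu_t(I_1)=M(T)-\varepsilon_J+O(Jh),\qquad \nu_t(I_2)\le e^{KA}\varepsilon_J,$$
where the second bound is Lemma 5. Since the total mass is $m$,
$$\nu_t(I_3)=\mu+O(e^{KA}\varepsilon_J+Jh).$$

The quantities $F(h,t)/h$, $U(h,t)$ and $D(h,t)$ are the $\nu_t$-integrals of the uniformly bounded functions
$$\frac{1-e^{-sh}}{sh},\qquad 1-e^{-sh},\qquad d(s,h).$$
By Lemma 4, as $h\to0$ these functions tend to $1,0,0$ uniformly on $I_1$. On $I_3$ they differ from $0,1,\beta/2$ by at most $\omega(A)+o(1)$, where $\omega(A)\to0$ as $A\to\infty$.

Let $h\to0$, then $J\to\infty$, then $A\to\infty$. We find that, uniformly for $t\in[T-h,T)$,
$$F(h,t)/h\to M(T),\qquad U(h,t)\to\mu,\qquad D(h,t)\to\beta\mu/2\qquad(h\to0).$$
Also $F(h,T)/h\to M(T)$. Therefore (5) gives
$$0=\lim_{h\to0}\frac{F(h,T)-F(h,T-h)}h=\lim_{h\to0}\frac1h\int_{T-h}^T\Big(D-\frac{U^2}2\Big)(h,t)\,dt=\frac{\mu(\beta-\mu)}2 .\qquad∎$$

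**Proof of Theorem 2(a).** By Lemma 6 and Zorn's lemma, there is an admissible solution on some interval $[0,T)$ that has no proper admissible extension. Suppose $T<\infty$. By (3), as $t\uparrow T$, $\nu_t$ converges in total variation on bounded sets to a measure $\nu_T$. This measure is nonzero by Lemma 5, and its mass is at most $\inf_{t<T}M(t)$. Equation (2) holds at $T$. Restarting from $\nu_T$ with Lemma 6 gives a proper admissible extension, a contradiction. ∎

**Proof of Theorem 2(b).** Let $T_1=\sup\{t:M=m\text{ on }[0,t]\}$, which is positive by Lemma 6. If $T_1<\infty$, then Lemma 6, applied at time $T_1$, excludes $M(T_1)=m$. So $M(T_1)=m-\beta$ by Lemma 7. Now repeat from $T_1$. The mass stays positive by Lemma 5, so there are at most $\lceil m/\beta\rceil-1$ jumps. ∎

When $m\le\beta$, this proof only needs $M(t)\le m$ in place of admissibility.

**Proof of Theorem 2(c).** We adapt the nonexistence argument of [TV1, JT]. Suppose $M=m'>\beta$ on $[T_n,\infty)$. Fix $0<\varepsilon<m'-\beta$ and put
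$$Z(t)=\sup_{x>0}\big(F(x,t)-\varepsilon x\big).$$
This function is positive, and it is Lipschitz because $H$ is bounded. The supremum is attained at some $x_t>0$, where $U(x_t,t)=m'-\varepsilon$.

Lemma 4 gives $D\le\beta U/2$. So for $T_n\le t'<t$,
$$Z(t)-Z(t')\le F(x_t,t)-F(x_t,t')\le\frac12\int_{t'}^t\big(U(\beta-U)\big)(x_t,\sigma)\,d\sigma .$$
The integrand is continuous in $\sigma$. Hence $Z'\le-\frac12(m'-\varepsilon)(m'-\varepsilon-\beta)<0$ almost everywhere, which contradicts $Z>0$. The final mass therefore lies in $(0,\beta]$. ∎

## 4. Characteristics and uniqueness

From now on we consider the constant-kernel equations. The letter $m$ denotes the mass on an interval $[t_0,T)$ on which $M$ is constant. Put
$$c(x)=\tfrac12\coth\tfrac x2=\tfrac12+\frac1{e^x-1}\quad\text{if }S=\mathbb N,\qquad c(x)=\frac1x\quad\text{if }S=(0,\infty).$$
In both cases $0\le c(x)-1/x\le1/2$ for $x>0$.

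Computing $d(s,x)$ explicitly gives $D=m-U/2-cF$. So (5) becomes the equation of [TV1, JT]:
$$F_t=-H,\qquad H=\tfrac12U(U+1)+cF-m,\qquad U=m-F_x.\tag{8}$$
It holds for complex $x$ with $\operatorname{Re}x>0$. By (3), $F$ and its $x$-derivatives are jointly continuous, so $F$ and $H$ are $C^1$. If $T<\infty$, we define $U$ and $H$ at $t=T$ by (8), with the same $m$. These statements then hold up to time $T$.

For real $x>0$, the *characteristic* from $(x,t)$ is the solution of
$$\dot X(\sigma)=-U(X(\sigma),\sigma)-\tfrac12,\qquad X(t)=x,\qquad t_0\le\sigma\le t.$$
Since $0\le U\le m$, it satisfies
$$x+\tfrac12(t-\sigma)\le X(\sigma)\le x+(m+\tfrac12)(t-\sigma).\tag{9}$$
From $U_t=H_x$ we get $H_t=(U+\frac12)H_x-cH$, that is,
$$\frac d{d\sigma}H(X,\sigma)=-c(X)H(X,\sigma).\tag{10}$$
The function $H$ is bounded for real $x$, and $c(X)\ge1/X$. So (9) and (10) give
$$|H(x,t)|\le C\Big(\frac x{t-t_0}\Big)^\alpha,\qquad\alpha=\frac1{m+1/2}.\tag{11}$$

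Now take two solutions with the same constant mass, and put $E=F-\tilde F$. Then
$$E_t=vE_x-cE,\qquad v=\tfrac12(U+\tilde U+1).$$
In the right half-plane $v$ is bounded and holomorphic, and $\operatorname{Re}v\ge\frac12$ because $\operatorname{Re}(1-e^{-sx})\ge0$. Hence the solution of $\dot\xi=-v(\xi,\sigma)$ with $\xi(t)=x$ exists on $[t_0,t]$ and satisfies $\operatorname{Re}\xi(\sigma)\ge\operatorname{Re}x+(t-\sigma)/2$. Integrating along it,
$$E(x,t)=E(\xi(t_0),t_0)\exp\Big(-\int_{t_0}^tc(\xi(\sigma))\,d\sigma\Big).\tag{12}$$

**Proof of Theorems 2(d) and 1(a).** By (12), two admissible solutions with the same data agree until the mass of one of them jumps. They also agree at that time, since $F$ is continuous in $t$. Restarting there finitely many times proves uniqueness.

Theorem 1(a) now follows from Theorem 2. The solution is classical between jumps because the right side of (1) is continuous there. ∎

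## 5. Convergence to equilibrium

We prove Theorem 1(b) and (c). After translating time by $T_n$, it suffices to consider a solution of (1) with constant mass $m<1$ on $[0,\infty)$.

**Contraction.** With $z=e^{-x}$,
$$\operatorname{Re}c(x)=\frac{1-|z|^2}{2|1-z|^2}\ge\frac12\tanh\frac{\operatorname{Re}x}2 .$$
So the exponential in (12), with $t_0=0$, has modulus at most $\cosh^{-2}(t/4)\le4e^{-t/2}$. We have $E=\sum_j(\rho_j-\tilde\rho_j)(1-z^j)$ and $|E(\cdot,0)|\le4m$. Cauchy's estimate in the unit disc then gives, for any two solutions of mass $m$,
$$\sup_j|\rho_j(t)-\tilde\rho_j(t)|\le16m\,e^{-t/2}.\tag{13}$$

**The equilibrium.** Apply (13) to $\rho$ and its time translates. It shows that each $\rho_j(t)$ converges to some $\rho^m_j\ge0$. By Fatou's lemma the limit has mass $m-\mu$ for some $\mu\in[0,m]$.

For fixed $x>0$, $F$ and $P$ converge to the transforms $F^\infty$ and $P^\infty$ of $\rho^m$. So $H=-F_t$ converges, and its limit must be $0$:
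$$\tfrac12(m-P^\infty)(m-P^\infty+1)+cF^\infty-m=0 .$$
Letting $x\to0$ gives $\mu(\mu-1)=0$. Since $\mu\le m<1$, we get $\mu=0$. By Scheffé's lemma,
$$\sum_jj|\rho_j(t)-\rho_j^m|\to0.\tag{14}$$

Passing to the limit in (1) shows that $\rho^m$ is stationary. By (13) it is the only stationary solution of mass $m$. By (4), $\sum_j\rho_j^m=m(1-m)$, and inserting this in (1) gives the recursion.

The recursion gives $\rho^m_1=m(1-m)/(m+1)>0$. For $j\ge2$, stationarity in (1) gives
$$\Big(mj+\frac{j-1}2\Big)\rho^m_j\ge\frac{j-1}2\rho_1^m\rho^m_{j-1}.$$
So all components are positive. This proves (b).

**A third-moment bound.** By (14) there is $J\ge s_0$ with $\nu_t((J,\infty))\le\kappa/2$ for all large $t$. Then (6) reads $\frac12U^2\le Cx^2+\frac12D$. Since $H=\frac12U^2-D$, this implies
$$U^2+D\le C(x^2+|H|).\tag{15}$$
By (11), and since $\alpha<2$, we get $U\le Cx^{\alpha/2}$ for $x\le1$ and large $t$.

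The characteristic from $(x,t)$ with $x<\frac12$ reaches $\frac12$ within one unit of backward time. Along this part of it,
$$\int c(X)\,d\sigma\ge\int_x^{1/2}\frac{dX}{X(\frac12+CX^{\alpha/2})}\ge2\log\frac1x-C .$$
So (10) gives $|H|\le Cx^2$, and (15) gives $D\le Cx^2$. By item 2 of Lemma 4 and Fatou's lemma, $\sum_jj^3\rho_j(t)\le C$ for all large $t$. The same bound follows for $\rho^m$.

**The rate.** Put $w=\rho-\rho^m$ and $\bar\rho=(\rho+\rho^m)/2$. Then
$$\dot w_j=\sum_{k<j}k(j-k)w_k\bar\rho_{j-k}-\Big(mj+\frac{j-1}2\Big)w_j+\sum_{k>j}w_k .$$
Let $W=\sum_jj^2|w_j|$. The third-moment bound justifies termwise summation. For almost every large $t$,
$$\dot W\le\sum_k|w_k|\Big[k\sum_ll\bar\rho_l\,(2kl+l^2)-\frac{k^3-k}6\Big].$$
The bracket is at most $Ck^2-k^3/6$, which is below $-k^2$ for all but finitely many $k$. Hence $\dot W\le-W+C\sup_k|w_k|$. With (13), this gives $W\le Ce^{-t/2}$ and proves (c). ∎

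## 6. The rate and profile of gelation

Put
$$f=F-(m-1)x,\qquad p=f_x=1-U.$$
As functions of $x$, $f$ is concave with $f(0,t)=0$, and $p$ is decreasing and convex. Characteristics satisfy $\dot X=-(\frac32-p)$.

### 6.1. Identifying the profile

**Lemma 8.** Let $\ell(t)>0$ tend to $0$ as $t\uparrow T\le\infty$. Suppose there is $C$ such that, for every $y>0$,
$$y^{2/3}e^{-Cy^{-1/3}}\le\liminf_{t\uparrow T}\frac{f(\ell y,t)}\ell\le\limsup_{t\uparrow T}\frac{f(\ell y,t)}\ell\le y^{2/3}.\tag{16}$$
Then $P(y/L,t)\to m-1+q(y)$, where $L=27/(8\ell)$.

*Proof.* The functions $y\mapsto p(\ell y,t)$ are holomorphic and uniformly bounded in the right half-plane. By Montel's theorem, it suffices to identify every subsequential limit $\phi$.

Put $\Phi(y)=\int_0^y\phi$, the corresponding limit of $f(\ell y,t)/\ell$. By (16), $\Phi(y)\sim y^{2/3}$ as $y\to\infty$. Concavity gives $\phi>0$ and $\phi(\infty)=0$. Since $\phi\le1$ is analytic and nonincreasing, also $\phi<1$.

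By (11), $H(\ell y,t)\to0$. So (8) gives
$$\Phi(y)/y=\tfrac12\phi(3-\phi).$$
We integrate this as in [MTV]. Differentiation gives $y(3-2\phi)\phi'=\phi(\phi-1)$, so $y\phi^3/(1-\phi)$ is constant. The displayed equation also gives $\phi\sim\frac23y^{-1/3}$ at infinity, so the constant is $8/27$. Thus $\phi(y)=q(27y/8)$. ∎

### 6.2. Proof of Theorem 3(a)

Let $T$ be a gelation time, so that $M(T)=m-1>0$ and $\alpha<1$. Fix $t_1\in(t_0,T)$ with $T-t_1\le\frac14$. We work on $[t_1,T]$ and write $\tau=T-t$. On this interval, $|H|\le Cx^\alpha$ by (11).

**Step 1: rough bounds.** Put
$$u(x)=\int(1-e^{-sx})\,d\nu_T=-p(x,T).$$
At time $T$ we have $U=1+u$ and $cF\ge F/x\ge P=m-1-u$. So (8) gives $H(x,T)\ge u/2$. Since $u$ is positive and concave,
$$H(x,T)\ge\tfrac12u(1)\,x\qquad(0<x\le1).\tag{17}$$
We also get $u\le Cx^\alpha$. Consequently
$$f(x,t)=f(x,T)+\int_t^TH(x,\sigma)\,d\sigma,\qquad -Cx^{1+\alpha}\le f(x,T)\le0.\tag{18}$$
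In particular, $|f|\le Cx^\alpha(x+\tau)$.

Concavity of $f$ and convexity of $p$ give
$$\frac{f(2x)-f(x)}x\le p(x)\le\frac{f(x)}x,\qquad 0\le-p_x(x)\le\frac{2\,(p(x/2)-p(x))}x .$$
Therefore
$$|p|+x|p_x|\le Cx^{\alpha-1}(x+\tau),\qquad p(x,t)\ge p(x+\tau,t)\ge-C(x+\tau)^\alpha.\tag{19}$$

**Step 2: a positive limit in a cone.** Put $G=x^{-2/3}H$. By (10), along characteristics,
$$\frac{dG}{d\sigma}=-\Lambda G,\qquad \Lambda=c(x)-\frac1x+\frac{2p}{3x}.\tag{20}$$
By (9), the cone $\Gamma=\{x>0,\ x\ge\tau/4\}$ is invariant under backward characteristics. In $\Gamma$, (19) gives $|\Lambda|+|p_x|\le C\tau^{\alpha-1}$, which is integrable in time. By Gronwall's inequality, any two characteristics in $\Gamma$ satisfy
$$|X(\sigma)-\tilde X(\sigma)|\le C|X(t)-\tilde X(t)|\qquad(t_1\le\sigma\le t).$$

Hence the characteristics from $(x,T)$ converge uniformly, at rate $O(x)$ as $x\to0$, to a curve $X_*$. This curve is a characteristic in $\Gamma$ on $[t_1,T)$, and $X_*(T)=0$. By the same estimate, the characteristic from $(x,t)\in\Gamma$ converges to $X_*$ as $(x,t)\to(0,T)$. Dominated convergence in (20) gives, as $(x,t)\to(0,T)$ in $\Gamma$,
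$$G(x,t)\to a:=G(X_*(t_1),t_1)\exp\Big(-\int_{t_1}^T\Lambda(X_*(\sigma),\sigma)\,d\sigma\Big).$$

We claim that $a>0$. Otherwise $G(X_*(t_1),t_1)\le0$. Since $G(\cdot,t_1)$ is smooth, the characteristic from $(x,T)$ then satisfies $G(X(t_1),t_1)\le Cx$ for small $x$. By (20), $H(x,T)\le Cx^{5/3}$. This contradicts (17).

**Step 3: below the cone.** The region $\Omega=\{x>0,\ x\ge\tau^4\}$ contains $\Gamma$. It is also backward invariant, because $4\tau^3<\frac12$. Below, $o(1)$ refers to $(x,t)\to(0,T)$ in $\Omega$.

Take $(x,t)\in\Omega\setminus\Gamma$ and follow its characteristic over $[t-\tau,t]$. By (9), it lies in $\Gamma$ at time $t-\tau$, and $\tau^4\le X\le C\tau$ throughout. Thus $\int_{t-\tau}^td\sigma/X\le C\log(1/\tau)$. By (19), $p\ge-C\tau^\alpha$ along this segment. So the negative part of $p$ and the bounded term $c-1/x$ contribute $o(1)$ to $\int\Lambda\,d\sigma$. Step 2 and (20) now give
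$$G(x,t)=(a+o(1))\exp\Big(-\frac23\int_{t-\tau}^t\frac{p_+(X,\sigma)}{X}\,d\sigma\Big).\tag{21}$$

Hence $G\le a+o(1)$ throughout $\Omega$. If $(x,t)\in\Omega$, then $(x,\sigma)\in\Omega$ for all $\sigma\in[t,T]$. So (18) yields
$$f(x,t)\le(a+o(1))\,\tau x^{2/3}.\tag{22}$$

In particular, $p\le f/x\le2a\tau x^{-1/3}$ in $\Omega$ near $(0,T)$. Since $|\dot X|\ge\frac12$ and $T-\sigma\le2\tau$, the integral in (21) is at most
$$8a\tau\int_x^\infty X^{-4/3}dX=24a\tau x^{-1/3}.$$
Thus $G\ge(a-o(1))\exp(-16a\tau x^{-1/3})$ throughout $\Omega$. Using (18) again,
$$f(x,t)\ge(a-o(1))\,\tau x^{2/3}\exp(-16a\tau x^{-1/3})-Cx^{1+\alpha}.\tag{23}$$

Set $\ell=(a\tau)^3$. For fixed $y>0$, the point $(\ell y,t)$ lies in $\Omega$ when $\tau$ is small. So (22) and (23) give (16). Lemma 8 proves the claim, with $\lambda_k=27/(8a^3)$. ∎

### 6.3. Proof of Theorem 3(b)

After translating time, $M=1$ on $[0,\infty)$. Then $f=F$, $p=P$ and $\dot N=-N/2$. Put
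$$\zeta(x)=1-e^{-x},\qquad Y=\frac F{N\zeta^{2/3}}.$$
Along characteristics, (8) gives $dF/d\sigma=P^2/2-cF$. Hence
$$\frac d{d\sigma}\log Y=\frac{P^2}{2F}-\frac{2P}{3(e^X-1)}.$$
The inequality $jz^j\le z+\dots+z^j$, for $0<z<1$, gives $P\le F/(e^x-1)$. Therefore
$$-\frac{2F}{3(e^X-1)^2}\le\frac d{d\sigma}\log Y\le0.\tag{24}$$

Follow the characteristic from $(x,t)$ back to time $0$, and let $Y_0=Y(X(0),0)$. Since $\zeta\le F/N\le1$ and $X(0)\ge t/2$, we have $Y_0\to1$ as $t\to\infty$, uniformly in $x$.

By (24), $F\le Y_0N(\sigma)\zeta(X)^{2/3}$ along the characteristic. By (9), $N(\sigma)=N(t)e^{(t-\sigma)/2}\le N(t)e^{X(\sigma)}$. Integrating (24) and using $|\dot X|\ge\frac12$,
$$0\le\log\frac{Y_0}{Y(x,t)}\le\frac43Y_0N(t)\int_x^\infty e^{-X}\zeta(X)^{-4/3}dX\le4Y_0N(t)\,\zeta(x)^{-1/3}.$$

Taking $x=\ell y$ with $\ell=N(t)^3$ gives (16), and Lemma 8 proves the first limit.

For fixed $x$, the same estimate gives $Y\to1$. That is,
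$$\sum_j\frac{\rho_j(t)}{N(t)}z^j\to1-(1-z)^{2/3}\qquad(0<z<1).$$
The continuity theorem for probability generating functions gives the second limit. ∎
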